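\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\balpha{{\boldsymbol{\alpha}}}
\def\bbeta{{\boldsymbol{\beta}}}
\def\bgamma{{\boldsymbol{\gamma}}}
\def\Lim{\mathrm{Lim}}
\def\CEXP{\mathsf{C_{=}EXP}}
\def\PEXP{\mathsf{PEXP}}
\def\one{\mathrm{one}}
\def\inc{\mathrm{inc}}

\title{The order type of every well-ordered\\ context-free language is computable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A context-free grammar whose language is well-ordered by the lexicographic ordering denotes an ordinal. Gelle and Iv\'an computed this ordinal when every nonterminal generates a prefix-free language. For unrestricted grammars, an algorithm was known only below $\omega^2$. We compute the Cantor normal form for every such grammar, in exponential space. Equality of two ordinals given in this way is complete for the counting class $\CEXP$, and their comparison is $\PEXP$-complete. The method also gives the Hausdorff rank of any scattered context-free language in exponential time. In contrast, we show that isomorphism of scattered orderings is undecidable already for algebraic orderings, that is, for deterministic context-free languages.
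\end{abstract}

\section{Introduction}

Grammars and systems of fixed point equations give finite descriptions of infinite linear orderings. A language over an ordered alphabet is linearly ordered by the lexicographic ordering, and an ordering is called \emph{regular} or \emph{context-free} if it arises from a language of that kind. The deterministic context-free languages yield the \emph{algebraic} orderings, which are the ones defined by finite systems of fixed point equations with parameters~\cite{Cou,BE10,BE11}.

As an example, let $a<b<c$ and consider the grammar
\[X\to a\mid bXAa,\qquad A\to c\mid cA.\]
The words starting with $b^ka$ have order type $\omega^k$, so $X$ generates $\omega^\omega$. If we delete the last letter of $X\to bXAa$, consecutive copies of $A$ merge and the order type drops to $\omega^2$. Thus the order type of a product of languages is not determined by those of the factors. It is so determined when the left factor is prefix-free, and this is what makes \emph{prefix grammars}, in which all nonterminals generate prefix-free languages, easier to analyze.

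Isomorphism of regular orderings given by deterministic automata is decidable in polynomial time~\cite{LM}. For context-free orderings it is undecidable~\cite{Esik1}, even $\Sigma^1_1$-complete~\cite{KLL}, but these proofs use orderings that are not scattered. Whether a context-free language is scattered, or well-ordered, is decidable in exponential time~\cite{Esik2}. The algebraic ordinals and the context-free ordinals are both exactly the ordinals below $\omega^{\omega^\omega}$~\cite{BE10,EI}.

The work closest to ours is that of Gelle and Iv\'an. In~\cite{GI1} they computed the order type of a well-ordered language given by a prefix grammar (an \emph{ordinal grammar}). They left three questions open: the case of arbitrary grammars, the running time, and the extension to scattered orderings. For arbitrary grammars they later computed the order type when it is an ordinal below $\omega^2$~\cite{GI2}, and more generally when it has Hausdorff rank at most one~\cite{GI3}. Undecidability of isomorphism for scattered context-free orderings of rank two is conjectured in~\cite{GI2} and stated in~\cite{GI3}. For scattered \emph{algebraic} orderings, Kuske~\cite{Kuske} proved that rigidity is undecidable. We know of no earlier solution of their isomorphism problem.

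In this paper we answer the three questions. The order type of a well-ordered language is computable from an arbitrary context-free grammar, in exponential space (Theorem~\ref{thm-main}). The isomorphism problem of context-free ordinals is $\CEXP$-complete, and the lower bound holds for ordinal grammars (Theorem~\ref{thm-complexity}). The Hausdorff rank of a scattered context-free language is computable (Corollary~\ref{cor-rank}), but isomorphism of scattered algebraic orderings is undecidable (Theorem~\ref{thm-undec}). The algorithm works with Cantor--Bendixson ranks of $\omega$-words, which, unlike order types, obey exact rules for union and product. From~\cite{GI1} we take the induction along the components of the grammar, and our product rule is a transfinite version of the rule for limits of languages in~\cite{GI3}.

\section{Notation}

\subsection*{Linear orders, ordinals}

We refer to~\cite{Ros} for linear orderings. The order type of $I$ is $o(I)$, that of the integers is $\zeta$, and $I\times J$ is the $J$-indexed sum of copies of $I$. An ordering is \emph{scattered} if the rationals do not embed into it. Let $H_0$ be the class of finite orderings. For $\rho>0$, let $H_\rho$ consist of the finite sums of orderings $\sum_{i\in\mathbb Z}I_i$ with each $I_i\in\bigcup_{\sigma<\rho}H_\sigma$. As in~\cite{EI,GI3}, the \emph{Hausdorff rank} of a countable scattered ordering is the least $\rho$ such that it belongs to $H_\rho$.

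Algorithms represent ordinals in Cantor normal form, with binary coefficients. The \emph{norm} of an ordinal is the sum of these coefficients, and it is subadditive. Ordinal addition is monotone in its left argument, and strictly monotone and continuous in its right argument. Also, $\tau+\sigma=\sigma$ whenever $\sigma\geq\tau\times\omega$. We adjoin an element $-\infty$ that is below every ordinal and absorbing for $+$, and we put $\sup\emptyset=\max\emptyset=-\infty$.

\subsection*{Closed sets of $\omega$-words}

Let $\Sigma$ be a finite ordered alphabet. The set $\Sigma^\omega$ is ordered lexicographically. It is compact in the product topology, which is also its order topology. For a countable closed set $M\subseteq\Sigma^\omega$, let $M^{(0)}=M$, let $M^{(\rho+1)}$ be the set of accumulation points of $M^{(\rho)}$, and take intersections at limit stages. The \emph{rank} $r_M(x)$ is the largest $\rho$ with $x\in M^{(\rho)}$, and it is $-\infty$ if $x\notin M$. By compactness, $r_M$ attains a maximum on every nonempty closed set. Its overall maximum is denoted $r(M)$. If $M\neq\emptyset$, this is attained at finitely many points, the \emph{top points} of $M$. We use the following standard facts.
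\begin{itemize}
\item The rank $r_M(x)$ is monotone in $M$ and depends only on a neighbourhood of $x$. We have $r_{M\cup M'}=\max\{r_M,r_{M'}\}$, and $r_{uM}(ux)=r_M(x)$ for $u\in\Sigma^*$.
\item If $x\in M^{(\rho)}$, then $r_M(x)=\rho+r_{M^{(\rho)}}(x)$.
\item An accumulation point of points of rank at least $\rho$ has rank at least $\rho+1$.
\end{itemize}

For $K\subseteq\Sigma^*$, let $K\circ M$ be the closure of $KM$, and write $K\circ t$ for $K\circ\{t\}$. Then $(KL)\circ M=K\circ(L\circ M)$. Let $\Lim(K)$ be the set of $\omega$-words all of whose prefixes are prefixes of words of $K$. It is contained in $K\circ t$ for every $t$. If $x\notin\Lim(K)$, then some prefix $w$ of $x$ extends to no word of $K$, so on the neighbourhood $w\Sigma^\omega$ the set $KM$ agrees with a finite union of sets $uM$, $u\in K$. Hence
\[K\circ M=KM\cup\Lim(K)\qquad\text{for nonempty closed }M.\]
We call $K$ \emph{thin} if $\Lim(K)$ is countable. By this formula, finite unions and products of thin languages are thin.

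\subsection*{Order types of context-free languages}

For finite words, $u<v$ means that $u$ is a proper prefix of $v$ or has the smaller letter at the first position where they differ. For a grammar $G=(N,\Sigma,P,S)$ and a sentential form $\balpha$, the language generated by $\balpha$ is $L(\balpha)$. We write $L(G)=L(S)$ and $o(G)=o(L(G))$.

Following~\cite{GI1}, $Y\preceq X$ means that $Y$ occurs in a sentential form derivable from $X$. The associated equivalence is $\approx$, its classes are the \emph{components}, and the strict part of $\preceq$ is $\prec$. A nonterminal $X$ is \emph{recursive} if $X\Rightarrow^+uXv$ for some words $u,v$. A production $Y\to\bbeta$ is \emph{escaping} if all symbols of $\bbeta$ are $\prec Y$. Every other production is a \emph{component production}. We always write it as $Y\to\balpha Y'\bgamma$, where $Y'$ is the \emph{last} symbol of the right-hand side with $Y'\approx Y$.

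The empty language is a trivial case, and we exclude it. Prefixing all words by a letter preserves the order type and removes the empty word. By the polynomial-time transformation to Greibach normal form~\cite{BK}, we may therefore assume that every right-hand side starts with a terminal and that every nonterminal occurs in a derivation of a terminal word. We also assume that the least letter $\#$ of $\Sigma$ occurs in no production. The integer $n\geq2$ bounds the size of $G$, including $|N|$ and $|\Sigma|$.

\section{Well-ordered context-free languages}

In this section $L(G)$ is scattered. Well-orderedness is needed only in Subsection~\ref{sub-type}. Apart from the bounds, the first lemma is known~\cite{BE11,Esik2}.

\begin{lemma}\label{lem-period}
Each recursive nonterminal $X$ has an $\omega$-word $z_X=u_X^\omega$, with $1\leq|u_X|\leq n^{n+2}$ and computable in time $n^{O(n)}$, such that $X\Rightarrow^*uYv$ and $Y\approx X$ imply $z_X=uz_Y$. Moreover, if $|\balpha|\leq n$ and $L(\balpha)$ is finite, then its words have length at most $n^{n+1}$.
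\end{lemma}
\begin{proof}
Let $X\Rightarrow^+uXv$ and $X\Rightarrow^+u'Xv'$. By the normal form, $u$ and $u'$ are nonempty. Suppose $u^\omega\neq u'^\omega$. After iterating the derivations we may assume that $|u|=|u'|$ and $u<u'$. The words of $\{uu,u'u'\}^*uu'$ form a densely ordered prefix-free set, and each of them extends to a word of $L(X)$. Then $L(G)$ is not scattered, a contradiction. So $z_X=u^\omega$ does not depend on the derivation. If $X\Rightarrow^*uYv$ and $Y\Rightarrow^+u'Xv'$, then $z_X=(uu')^\omega=u(u'u)^\omega=uz_Y$.

A derivation tree that repeats no nonterminal along a branch yields at most $n^n$ letters. Every nonterminal has such a tree, and one with a finite language has no other trees. This gives the last claim. It also bounds $|u_X|$, since a shortest cycle from $X$ to $X$ uses at most $n$ productions.
\end{proof}

Let $\Pi$ consist of $\#^\omega$ and all the infinite suffixes of the words $z_X$. Then $|\Pi|=n^{O(n)}$.

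\subsection{Operations on languages}

We begin with the rank in a product.

\begin{lemma}\label{lem-product}
Let $K$ be thin, let $M$ be nonempty, countable and closed, and let $C=K\circ M$. Then
\begin{equation}\label{eq-product}
r_C(x)\geq r_M(t)+r_{K\circ t}(x)\qquad\text{for all }x,t\in\Sigma^\omega.
\end{equation}
For each $x\in C$, equality holds for some $t\in M$ such that either $t$ is a top point of $M$, or $x\in Kt$ and $r_C(x)=r_M(t)$.
\end{lemma}
\begin{proof}
Let $t\in M$ and $\rho=r_M(t)$. The closed set $C^{(\rho)}$ contains $ut$ for every $u\in K$, so it contains $K\circ t$. This gives~\eqref{eq-product}.

If $x\in C\setminus\Lim(K)$, then near $x$ the set $C$ is a finite union of sets $uM$ with $u\in K$. Hence $r_C(x)=r_M(t)$ for some factorization $x=ut$ with $u\in K$, and~\eqref{eq-product} is an equality.

Now let $\rho=r(M)$ and let $T$ be the finite set of top points of $M$. The previous paragraph shows that $C^{(\rho)}\subseteq KT\cup\Lim(K)=K\circ T$, and the first one gives the reverse inclusion. Thus every $x\in\Lim(K)$ satisfies $r_C(x)=\rho+\max_{t\in T}r_{K\circ t}(x)$.
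\end{proof}

Let $J$ assign to each $x\in\Sigma^\omega$ a set $J(x)\subseteq\Sigma^\omega$, so that $uJ(t)\subseteq J(ut)$ for all $u$ and $t$. A point $x\in M$ is \emph{$J$-maximal} in $M$ if $r_M(y)\leq r_M(x)$ for all $y\in J(x)$. Top points are always $J$-maximal. A $J$-maximal point of $M$ is also $J$-maximal in every closed subset of $M$ in which it has the same rank.

\begin{lemma}\label{lem-maximal}
In the setting of Lemma~\ref{lem-product}, let $x$ be $J$-maximal in $C$. Then there is a $J$-maximal point $t$ of $M$ such that $x$ is $J$-maximal in $K\circ t$ and $r_C(x)=r_M(t)+r_{K\circ t}(x)$.
\end{lemma}
\begin{proof}
Take $t$ from Lemma~\ref{lem-product}. If some $y\in J(x)$ had a larger rank than $x$ in $K\circ t$, then~\eqref{eq-product} and strict monotonicity would give $r_C(y)>r_C(x)$. So $x$ is $J$-maximal in $K\circ t$. If $t$ is a top point, we are done. Otherwise $x=ut$ with $u\in K$, and every $y\in J(t)$ satisfies $r_M(y)\leq r_C(uy)\leq r_C(x)=r_M(t)$.
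\end{proof}

Recursion leads to infinite unions of the following kind.

\begin{lemma}\label{lem-union}
Let $C_1,C_2,\ldots$ be nonempty countable closed sets such that every neighbourhood of $z$ contains all but finitely many of them. Then the closure of their union is $C=\{z\}\cup\bigcup_iC_i$, and $r_C(x)=\max_ir_{C_i}(x)$ for $x\neq z$. If $\rho$ is an ordinal with $r_{C_i}(z)\leq\rho$ for all $i$, and $C_i^{(\rho)}\subseteq\{z\}$ for all but finitely many $i$, then $r_C(z)\leq\rho$.
\end{lemma}
\begin{proof}
The union is locally finite away from $z$, which gives the first two claims. Under the last hypothesis, $C^{(\rho)}\setminus\{z\}$ is therefore covered by finitely many sets $C_i^{(\rho)}$. None of these accumulates at $z$.
\end{proof}

Let $X$ be recursive and $t\in\Sigma^\omega$. A \emph{spine} from $X$ consists of component productions $Y_{i-1}\to\balpha_iY_i\bgamma_i$ for $1\leq i\leq m$, where $Y_0=X$ and $m\geq0$, words $u_i\in L(\balpha_i)$, and an escaping production $Y_m\to\bbeta$. Its \emph{piece} is the set
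\begin{equation}\label{eq-piece}
\bigl(u_1\ldots u_m\,L(\bbeta\bgamma_m\ldots\bgamma_1)\bigr)\circ t.
\end{equation}
Every derivation tree from $X$ has a spine, found by repeatedly passing to the last child in the component of $X$. So $L(X)$ is the union of the languages in~\eqref{eq-piece}. There are infinitely many spines, because every $Y\approx X$ has a component production and a terminal derivation. The words $u_i$ are nonempty, and $z_X=u_1\ldots u_mz_{Y_m}$ by Lemma~\ref{lem-period}. Hence every neighbourhood of $z_X$ contains the pieces of all but finitely many spines.

The symbols of $\bbeta$ and of the $\bgamma_i$ are $\prec X$. By induction on $\prec$, \emph{all the languages $L(X)$ are thin, and for recursive $X$, Lemma~\ref{lem-union} describes $L(X)\circ t$ as $z_X$ together with the pieces.}

\subsection{The ranks generated by the nonterminals}

A \emph{frame} is a finite set $F$ with $\Pi\subseteq F\subseteq\Sigma^\omega$ that is closed under taking infinite suffixes. Two different members of $F$ differ within their first $|F|^2$ letters. Indeed, otherwise a pair of corresponding suffixes repeats before any difference occurs, and the words are equal.

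Two $\omega$-words lie in the same \emph{cell} if they compare in the same way with every member of $F$. So the cells are the singletons $\{f\}$ with $f\in F$, which we identify with $f$, and some open intervals, which we call \emph{gaps}. Let $Q$ be the set of cells, so that $|F|\leq|Q|\leq2|F|+1$, and let $[x]$ be the cell of $x$. Since $F$ is closed under suffixes, $[ax]$ depends only on the letter $a$ and on $[x]$. Thus words act on cells by $u\cdot[x]=[ux]$. A frame is given to an algorithm by listing the first letter and the tail of each member. The cells, their order and the action of the letters are then computable in polynomial time.

If $J(x)$ is the closure of $[x]$, then $uJ(t)\subseteq J(ut)$. We call the $J$-maximal points for this $J$ \emph{dominant}. All top points of $M$ and all points of $F\cap M$ are dominant in $M$. A \emph{profile} of $M$ is a function $p$ from $Q$ to the ordinals and $-\infty$ such that
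\begin{itemize}
\item[(P1)] every cell $q$ contains a point $x$ with $r_M(x)\geq p(q)$;
\item[(P2)] $p([x])\geq r_M(x)$ for every dominant point $x$ of $M$.
\end{itemize}
In particular, $p(f)=r_M(f)$ for $f\in F$, and $\max p=r(M)$. A \emph{table} of a thin language $K$ is a matrix $A$ indexed by $Q\times Q$ such that, for \emph{every} $t\in\Sigma^\omega$, the row $A([t],\cdot)$ is a profile of $K\circ t$.

\begin{lemma}\label{lem-tables}
A table of $\{w\}$ has the entry $0$ at each $(s,w\cdot s)$ and $-\infty$ elsewhere. If $A$ and $B$ are tables of nonempty thin languages $K$ and $L$, then their entrywise maximum is a table of $K\cup L$, and
\[(s,q)\mapsto\max_{s'\in Q}\bigl(B(s,s')+A(s',q)\bigr)\]
is a table of $KL$.
\end{lemma}
\begin{proof}
The first claim is clear, and the second follows from $r_{M\cup M'}=\max\{r_M,r_{M'}\}$. For the product, let $s=[t]$ and $M=L\circ t$. Given $s'$ and $q$, choose $y\in s'$ with $r_M(y)\geq B(s,s')$, and then $x\in q$ with $r_{K\circ y}(x)\geq A(s',q)$. Now~\eqref{eq-product} gives (P1). Lemma~\ref{lem-maximal} gives (P2).
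\end{proof}

Let $X$ be recursive, put $z=z_X$, and suppose that tables are known for all symbols $\prec X$. Lemma~\ref{lem-tables} gives a table $A_\bbeta$ for each sentential form $\bbeta$ over these symbols. We build a weighted directed graph. Its vertices are a sink and the triples $(Y,s,q)$ with $Y\approx X$ and $s,q\in Q$. It has two kinds of edges.
\begin{itemize}
\item Let $Y\to\balpha Y'\bgamma$ be a component production with $A_\bgamma(s,s')\geq0$. If some $u\in L(\balpha)$ satisfies $u\cdot q'=q$, then the production gives an edge $(Y,s,q)\to(Y',s',q')$ of weight $A_\bgamma(s,s')$. Every such $u$ is a \emph{witness} of this edge.
\item An escaping production $Y\to\bbeta$ with $A_\bbeta(s,q)\geq0$ gives an edge of weight $A_\bbeta(s,q)$ from $(Y,s,q)$ to the sink.
\end{itemize}
A \emph{run} is a path to the sink. Its weight is the sum of the weights of its edges, in the order of traversal. A run \emph{follows} a spine if it uses the productions of the spine and $u_i$ is a witness of its $i$th edge for $1\leq i\leq m$. Every run from a vertex $(X,s,q)$ follows some spine. Applying Lemma~\ref{lem-tables} to~\eqref{eq-piece}, we obtain:
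\begin{itemize}
\item[$(*)$] \emph{For a fixed spine, the function that maps $q$ to the largest weight of a run from $(X,[t],q)$ following the spine is a profile of its piece.}
\end{itemize}

Put $V=n|Q|^2$ and $D=|F|^2+n^{n+1}$. A spine, and also its piece, is \emph{deep} if $m>V$ or some $|u_i|\geq D$. An edge is \emph{long} if it has a witness of length at least $D$. A run is \emph{deep} if it has more than $V$ edges of the first kind or contains a long edge. Spines and runs that are not deep are \emph{shallow}, and there are only finitely many of them. A run following a deep spine is deep. The points of a deep piece share their first $|F|^2$ letters with $z$, so a deep piece contains no member of $F\setminus\{z\}$.

\begin{lemma}\label{lem-pump}
If a deep run from $(X,[t],q)$ has weight $\sigma$, then every neighbourhood of $z$ contains a point of $q$ whose rank in $L(X)\circ t$ is at least $\sigma$.
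\end{lemma}
\begin{proof}
By $(*)$, it suffices to find runs from the same vertex, of weight at least $\sigma$, that follow spines with $u_1\ldots u_m$ arbitrarily long. If the given run has more than $V$ edges of the first kind, then it contains a cycle, and repeating the cycle does not decrease the weight.

Otherwise it contains a long edge, coming from a production $Y\to\balpha Y'\bgamma$. By Lemma~\ref{lem-period}, $L(\balpha)$ is infinite. Let $u\in L(\balpha)$ with $|u|\geq D$, and let $y\in\Sigma^\omega$. Then $uy$ compares with $z_Y=uz_{Y'}$ as $y$ compares with $z_{Y'}$, and it compares with every other member of $F$ as $z_Y$ does. So all these words $u$ act on $Q$ in the same way, and the edge has arbitrarily long witnesses.
\end{proof}

Let $W(s,q)$ be the set of weights of the runs from $(X,s,q)$. Let $W_{\rm d}(s,q)$ and $W_{\rm sh}(s,q)$ be the corresponding sets for the deep and the shallow runs. Define
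\begin{equation}\label{eq-table}
A(s,q)=\begin{cases}
\max W_{\rm sh}(s,q)&\text{if $q$ is a gap},\\
\sup W(s,q)&\text{if }q\in F\setminus\{z\},\\
\sup\bigl(W(s,z)\cup\{\sigma+1:\sigma\in W_{\rm d}(s,g),\ g\text{ a gap}\}\bigr)&\text{if }q=z.
\end{cases}
\end{equation}

\begin{lemma}\label{lem-recursive}
The matrix $A$ is a table of $L(X)$. Moreover, if $C'$ is a deep piece of $C=L(X)\circ t$, then $r_{C'}(x)<r_C(z)$ for every $x\neq z$.
\end{lemma}
\begin{proof}
Let $s=[t]$. For $f\in F\setminus\{z\}$, Lemma~\ref{lem-union} and $(*)$ give $A(s,f)=r_C(f)$.

Let $q$ be a gap. Then (P1) follows from $(*)$. For (P2), let $x\in q$ be dominant in $C$. It has the same rank in some piece, so it is dominant there. By $(*)$, some run from $(X,s,q)$ has weight at least $r_C(x)$. If this run were deep, Lemma~\ref{lem-pump} would show that $z$ lies in the closure of $q$ and that $r_C(z)>r_C(x)$, contradicting dominance. So the run is shallow, and $A(s,q)\geq r_C(x)$.

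It remains to show that $\rho=A(s,z)$ equals $r_C(z)$. Since no gap contains $z$, Lemma~\ref{lem-pump} and $(*)$ give $\rho\leq r_C(z)$. By $(*)$, the rank of $z$ in every piece is at most $\rho$. Let $C'$ be a deep piece. If $z$ is its only top point, then $r_{C'}(x)<r(C')\leq\rho$ for all $x\neq z$. Otherwise $C'$ has a top point in a gap $g$. This point is dominant, so some deep run from $(X,s,g)$ has weight at least $r(C')$, whence $r(C')<\rho$. In both cases $\rho\geq0$ and $r_{C'}(x)<\rho$ for all $x\neq z$. All but finitely many spines are deep, so Lemma~\ref{lem-union} gives $r_C(z)\leq\rho$.
\end{proof}

The suprema in~\eqref{eq-table} are evaluated by the next lemma.

\begin{lemma}\label{lem-paths}
Consider a graph with $v$ vertices, one of which is a sink, whose edge weights are below $\omega^d$ and have norm at most $b$, where $d$ is a positive integer. For each vertex, the supremum of the weights of its paths to the sink is computable in polynomial time. Unless it is $-\infty$, it is below $\omega^{d+1}$ and has norm at most $1+vb$.
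\end{lemma}
\begin{proof}
Delete the vertices that do not reach the sink, and denote the supremum by $h$. It is $0$ at the sink and constant on each strongly connected component. We process the other components in reverse topological order. For a component, let $\tau$ be the largest weight of an edge inside it, or $0$ if there is no such edge. Let $\mu$ be the maximum of $\sigma+h(y)$ over the edges leaving it, where $\sigma$ is the weight and $y$ the target of the edge.

On the component we have $h\geq\mu$ by continuity, and $h\geq\tau\times\omega$ by repeating a cycle. Conversely, each path has weight at most $\tau\times k+\mu$ for some finite $k$, and this is at most $\max\{\mu,\tau\times\omega\}$. So $h=\max\{\mu,\tau\times\omega\}$. The bounds follow, since $\tau\times\omega\leq\omega^d$ has norm at most $1$.
\end{proof}

\begin{theorem}\label{thm-tables}
Given $G$ with $L(G)$ scattered and a frame $F$, a table of $L(G)$ is computable in time polynomial in $|F|+n^n$. Its ordinal entries are below $\omega^{n+1}$ and have norm $(n|F|)^{O(n)}$.
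\end{theorem}
\begin{proof}
We proceed along $\prec$. Terminals and nonrecursive nonterminals are handled by Lemma~\ref{lem-tables}. For a recursive $X$ we construct the graph above. Whether an edge exists, and whether it is long, are emptiness tests for the intersection of some $L(\balpha)$ with a regular language. The latter is recognized, reading from right to left, by an automaton with at most $|Q|(D+1)$ states. So these tests fit into the time bound.

To separate deep runs from shallow ones, we equip the vertices with a counter. It counts the edges of the first kind up to $V+1$, and jumps to $V+1$ at a long edge. To obtain the weights $\sigma+1$, we add $1$ to the weights of the edges entering the sink. Then Lemma~\ref{lem-paths} evaluates~\eqref{eq-table}, using graphs with $O(V^2)$ vertices.

The tables of terminals have entries below $\omega$. There are at most $n$ further levels. Each raises the exponent in the bound $\omega^d$ by at most one, and multiplies the bound on the norms by $(n|F|)^{O(1)}$.
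\end{proof}

Since $\#$ does not occur in $L(G)$, the map $u\mapsto u\#^\omega$ is an order embedding on $L(G)$. Its image consists of isolated points and is dense in $L(G)\circ\#^\omega$. It is therefore exactly the set of isolated points of $L(G)\circ\#^\omega$.

\begin{corollary}\label{cor-rank}
The Hausdorff rank of a scattered context-free language is computable in exponential time.
\end{corollary}
\begin{proof}
Theorem~\ref{thm-tables} with $F=\Pi$ gives $r(L(G)\circ\#^\omega)$. We show by induction on $\rho$ that for $L\subseteq L(G)$ and $M=L\circ\#^\omega$, we have $L\in H_\rho$ if and only if $M^{(\rho)}$ is finite. This is clear for $\rho=0$, so let $\rho>0$.

Suppose $L=\sum_{i\in\mathbb Z}L_i$, where each $L_i$ has Hausdorff rank below $\rho$. The sets $L_i\circ\#^\omega$ form a locally finite cover of $M$ away from $\min M$ and $\max M$. So $M^{(\rho)}$ has at most two points. Finiteness of $M^{(\rho)}$ is also preserved by finite sums.

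Conversely, a finite set $M^{(\rho)}$ cuts $L\#^\omega$ into finitely many intervals. Each of them is a $\mathbb Z$-indexed sum of possibly empty subintervals, each bounded by two elements of that interval. The closures of these subintervals avoid $M^{(\rho)}$, so they have rank below $\rho$, and the induction hypothesis applies.
\end{proof}

\subsection{The order type of the language}\label{sub-type}

A \emph{corner} of $M$ is a $J$-maximal point for $J(x)=\{y:y\geq x\}$. In other words, it is a point of $M$ with no point of larger rank to its right.

\begin{lemma}\label{lem-cnf}
Let $L(G)$ be well-ordered and $M=L(G)\circ\#^\omega$. Then $M$ is well-ordered and has finitely many corners $x_1<\ldots<x_k$, and
\[o(G)=\omega^{r_M(x_1)}+\ldots+\omega^{r_M(x_k)},\]
where the exponents are nonincreasing.
\end{lemma}
\begin{proof}
If $y_0>y_1>\ldots$ were in $M$, then each open interval $(y_{2i+2},y_{2i})$ would meet $L(G)\#^\omega$, giving a descending chain in $L(G)$. So $M$ is well-ordered. Being compact, it has a largest element and carries its own order topology. We may thus identify it with an interval $[1,\theta]$ of ordinals. The isolated points are the ordinals $\xi+1$ with $\xi<\theta$, so $o(G)=\theta$.

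Write $\theta=\omega^{\rho_1}+\ldots+\omega^{\rho_k}$ with $\rho_1\geq\ldots\geq\rho_k$, and let $\theta_j$ be the sum of the first $j$ terms. The rank of an ordinal in $[1,\theta]$ is the last exponent of its Cantor normal form. So $\theta_j$ has rank $\rho_j$, and the points strictly between $\theta_{j-1}$ and $\theta_j$ have smaller rank. Hence the corners are $\theta_1,\ldots,\theta_k$.
\end{proof}

\begin{lemma}\label{lem-test}
Let $p$ be a profile of $M$ and $f\in F$. Then $f$ is a corner of $M$ if and only if $p(f)\geq0$ and $p(q)\leq p(f)$ for all cells $q$ to the right of $f$.
\end{lemma}
\begin{proof}
The condition is necessary by (P1) and $p(f)=r_M(f)$. Suppose $f\in M$ is not a corner. Choose $y$ maximizing $r_M$ on the closed set $\{x:x\geq f\}$. Then $y>f$, and this set contains the closure of $[y]$. So $y$ is dominant, and $p([y])\geq r_M(y)>p(f)$.
\end{proof}

It remains to confine the corners to a known finite set.

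\begin{lemma}\label{lem-short}
One can compute an integer $\ell=n^{O(n^2)}$ from $n$ such that, if $L(G)$ is well-ordered, every corner of $L(G)\circ\#^\omega$ has the form $uy$ with $|u|\leq\ell$ and $y\in\Pi$.
\end{lemma}
\begin{proof}
Say that a nonempty thin language $K$ has \emph{bound} $b$ if, for each $t$ such that $K\circ t$ is well-ordered, all corners of $K\circ t$ have the form $uy$ with $|u|\leq b$ and $y\in\Pi\cup\{t\}$. A singleton $\{w\}$ has bound $|w|$. A finite union of languages with bound $b$ has bound $b$.

If $K$ and $L$ have bounds $b$ and $b'$, then $KL$ has bound $b+b'$. Indeed, by Lemma~\ref{lem-maximal}, a corner of $(KL)\circ t$ is a corner of $K\circ y$ for some corner $y$ of $L\circ t$. Both of these sets embed into $(KL)\circ t$, so they are well-ordered if it is.

Let $X$ be recursive, let all symbols $\prec X$ have bound $b$, and let $C=L(X)\circ t$ be well-ordered. We use the frame $F=\Pi$ and claim that no deep piece has a point above $z=z_X$. Otherwise, since the set of points above $z$ is open, some deep spine has words $w\in L(\bbeta)$ and $v_i\in L(\bgamma_i)$ with $u_1\ldots u_mwv_m\ldots v_1t>z$. Equivalently,
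\begin{equation}\label{eq-above}
wv_m\ldots v_1t>z_{Y_m}.
\end{equation}
If some $|u_i|\geq D$, then $L(\balpha_i)$ is infinite, and we can replace $u_i$ by arbitrarily long words without affecting~\eqref{eq-above}. If $m>V$, there are $i<j$ with $Y_i=Y_j$ and $[v_i\ldots v_1t]=[v_j\ldots v_1t]$. Repeating the steps $i+1,\ldots,j$ of the spine any number of times preserves the cell of the left-hand side of~\eqref{eq-above}, and hence the inequality. In both cases $C$ has points converging to $z$ from above. This is impossible in a well-ordered set, and the claim follows.

Now let $x\neq z$ be a corner of $C$, and choose a piece $C'$ with $r_{C'}(x)=r_C(x)$. Then $x$ is a corner of $C'$. If $C'$ were deep, we would have $x<z$ by the claim and $r_C(x)<r_C(z)$ by Lemma~\ref{lem-recursive}, so $x$ would not be a corner of $C$. Thus $C'$ is shallow. By the rule for products, the language in~\eqref{eq-piece} has bound $VD+(V+1)nb$. As $z\in\Pi$, so does $L(X)$.

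For a nonrecursive $X$ the bound $nb$ suffices. Since $V$ and $D$ are $n^{O(n)}$ and there are at most $n$ levels, $L(S)$ has a bound $n^{O(n^2)}$. Finally, $\#^\omega\in\Pi$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm-main}
Given an arbitrary context-free grammar $G$ such that $L(G)$ is well-ordered, the Cantor normal form of $o(G)$ is computable in exponential space. In particular, the isomorphism problem of context-free ordinals is decidable.
\end{theorem}
\begin{proof}
Call $(u,y)$ a \emph{candidate} if $|u|\leq\ell$, $y\in\Pi$, and either $u$ is empty or its last letter $a$ satisfies $ay\notin\Pi$. Since $\Pi$ is closed under suffixes, each corner of $M=L(G)\circ\#^\omega$ equals $uy$ for exactly one candidate.

For a candidate $(u,y)$, let $F$ consist of $\Pi$ and the suffixes of $uy$. This is a frame with at most $|\Pi|+\ell$ members. By Theorem~\ref{thm-tables} we obtain a profile of $M$, namely the row $\#^\omega$ of a table of $L(G)$. By Lemma~\ref{lem-test} it tells us whether $uy$ is a corner, and it gives $r_M(uy)$. This takes exponential time for each candidate.

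All ranks obtained are below $\omega^{n+1}$, with coefficients below some $b=2^{n^{O(1)}}$ computable from $n$. So there are at most $b^{n+1}$ possible ranks. The number of candidates is below $2^e$ for some $e=2^{n^{O(1)}}$, also computable from $n$. We enumerate the candidates and keep, for each possible rank $\rho$, an $e$-bit counter of the corners of rank $\rho$. By Lemma~\ref{lem-cnf}, its final value is the coefficient of $\omega^\rho$ in $o(G)$.
\end{proof}

\section{The complexity of the isomorphism problem}

Let $f$ and $g$ range over the functions that count the accepting computations of a nondeterministic Turing machine running in time $2^{|w|^{O(1)}}$ on input $w$. The class $\CEXP$ consists of the sets $\{w:f(w)=g(w)\}$, and $\PEXP$ consists of the sets $\{w:f(w)>g(w)\}$. Completeness refers to polynomial-time many-one reductions. Well-orderedness can be tested in exponential time~\cite{Esik2}, so it makes no difference whether it is promised or checked.

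The lower bound below is a counting version of the classical encoding of invalid computations by grammars for finite languages~\cite{HRS}. See~\cite{HKL} for related counting problems.

\begin{theorem}\label{thm-complexity}
For context-free grammars $G$ and $G'$ generating well-ordered languages, deciding $o(G)=o(G')$ is $\CEXP$-complete, and deciding $o(G)<o(G')$ is $\PEXP$-complete. The same holds for ordinal grammars.
\end{theorem}
\begin{proof}
For the upper bounds, use the same $n$, $b$ and $e$ for both grammars, as in the proof of Theorem~\ref{thm-main}. For $\rho=\omega^n\times c_n+\ldots+c_0$ with all $c_i<b$, put $\iota(\rho)=\sum_ic_ib^i$. The map $\iota$ is strictly increasing. Let
\[h(G)=\sum_{x\text{ a corner of }M}2^{\,e\cdot\iota(r_M(x))},\qquad\text{where }M=L(G)\circ\#^\omega.\]
The digits of $h(G)$ in base $2^e$ are the coefficients of $o(G)$, in the same order. So $h(G)$ and $h(G')$ compare as $o(G)$ and $o(G')$ do. A machine can guess a candidate, verify that it represents a corner $x$, and then guess $e\cdot\iota(r_M(x))$ further bits and accept. It runs in exponential time and has $h(G)$ accepting computations.

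For the lower bounds, let $f$ and $g$ be given by one-tape machines, and let $w$ be an input. Choose a common $T=2^{|w|^{O(1)}}$ that is sufficiently large for both machines. We write a computation as $T$ consecutive rows of length $T$ over a common alphabet $\Delta$. Each row is a configuration enclosed in delimiters, the scanned cell carries the state and the transition to be taken, and a halting configuration is repeated. Different computations give different words. A word of $\Delta^{T^2}$ fails to encode an accepting computation exactly when it has one of the following defects:
\begin{itemize}
\item its first $T+1$ letters are not an initial row for $w$ followed by a delimiter;
\item for some $i\geq2$, the letter at position $i+T$ is inconsistent with those at $i-1$, $i$, $i+1$;
\item its last row contains a nonaccepting state.
\end{itemize}
Put $E_c(K)=\bigcup_{i+j=c}\Delta^iK\Delta^j$. The defective words form a union of polynomially many languages $\Delta^iE_c(x\Delta^ky)\Delta^j$, where $|x|,|y|\leq3$ and $i,j,k,c\leq T^2$. Each $\Delta^k$ is generated with $O(\log T)$ nonterminals by repeated squaring. Moreover, $E_0(K)=K$ and
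\[E_c(K)=\Delta^{\lceil c/2\rceil}E_{\lfloor c/2\rfloor}(K)\ \cup\ E_{\lfloor c/2\rfloor}(K)\Delta^{\lceil c/2\rceil}\qquad(c\geq1).\]
So grammars $G_f$ and $G_g$ for the defective words can be built in polynomial time. Each of their nonterminals generates words of a single length, so they are ordinal grammars. Finally, $o(G_f)=|\Delta|^{T^2}-f(w)$ and $o(G_g)=|\Delta|^{T^2}-g(w)$.
\end{proof}

\section{Scattered algebraic orderings}

An algebraic ordering is given by finitely many equations $F_i(x_1,\ldots,x_{n_i})=t_i$ with $n_1=0$. The terms $t_i$ are built from the parameters, the function variables, the constant $1$ and the operation $+$. The ordering is the frontier of the tree obtained by unfolding $F_1$. It is effectively the lexicographic ordering of a deterministic context-free language~\cite{Cou,BE10,BE11}.

We only need recursion of the form $E(\bar x)=t(\bar x)+E(g(\bar x))$, which defines $\sum_{m\geq0}t(g^m(\bar x))$, and its mirror image. In particular, $x\times\omega$ and $x\times\zeta$ are definable.

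We reduce from Hilbert's tenth problem. Polynomials are represented by finite blocks, as in~\cite{Kuske}. Disjunction is expressed by the usual gadget from graph isomorphism~\cite{CK}, which is akin to Defender's forcing~\cite{JS}. The key step is to iterate this gadget in the parameters of an equation, which yields bounded existential quantifiers.

For now we use three constants $\langle$, $\rangle$ and $a$ in place of $1$, so that the orderings are labelled. \emph{Bracket words} are defined inductively. For each countable ordinal $\sigma\geq1$, the \emph{leaf} $\langle a^\sigma\rangle$ is a bracket word. If $I$ is a nonempty interval of $\mathbb Z$ and the $W_i$ are bracket words, then so is $\langle\sum_{i\in I}W_i\rangle$, and the $W_i$ are its \emph{children}. The \emph{nodes} of a bracket word are the word itself and the nodes of its children. Bracket words are scattered, because scattered sums of scattered orderings are scattered.

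\begin{lemma}\label{lem-brackets}
An isomorphism between bracket words maps nodes onto nodes. Hence it induces an order isomorphism between the two sequences of children, under which corresponding children are isomorphic.
\end{lemma}
\begin{proof}
We show by induction on $W$ that every convex copy of $W$ in a bracket word $W'$ is a node of $W'$. This holds for a leaf, since the maximal convex sets of letters $a$ in $W'$ are the interiors of its leaves.

Otherwise, the children of $W$ are mapped onto nodes, by induction. Two disjoint nodes with no position between them have the same parent, as otherwise a bracket of one of the parents would separate them. So the children of $W$ are mapped onto an interval of the children of a single node $R$. If $R$ had a child before this interval, it would have a last such child, and the position just before the interval would be a closing bracket. But that position is the opening bracket of the copy of $W$. The same argument applies on the right. So the copy is $R$.
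\end{proof}

Write $(U,U')$ for the bracket word $\langle U+U'\rangle$, and $\{U,U'\}$ for $\langle(U+U')\times\zeta\rangle$. The automorphisms of $\mathbb Z$ are the shifts. So by Lemma~\ref{lem-brackets}, these behave up to isomorphism as an ordered and an unordered pair.

A \emph{test} $\mathbf U$ consists of two bracket words $U_0$ and $U_1$. It \emph{succeeds} if $U_0\cong U_1$. Define the test $\mathbf U\vee\mathbf W$ by
\[(\mathbf U\vee\mathbf W)_0=\{(U_0,W_0),(U_1,W_1)\},\qquad(\mathbf U\vee\mathbf W)_1=\{(U_0,W_1),(U_1,W_0)\}.\]
One way of matching these unordered pairs works exactly when $W_0\cong W_1$, and the other exactly when $U_0\cong U_1$. So $\mathbf U\vee\mathbf W$ succeeds if and only if $\mathbf U$ or $\mathbf W$ does.

We consider formulas whose variables $x_1,\ldots,x_k$ range over the positive integers. The atoms are $x_i<x_j$ and $p=q$, where $p$ and $q$ are nonzero polynomials of degree at most two with coefficients in $\mathbb N$. Formulas are built from atoms using $\vee$, $\forall x_i$, and $\exists x_i\leq x_j$ with $i\neq j$.

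An assignment $\bar n=(n_1,\ldots,n_k)$ is encoded by the tuple $v(\bar n)$ consisting of the words $a^{\mu(\bar n)}$, for all monomials $\mu$ of degree at most two, and the words $a^{\omega^{n_i}}$. There are tuples of terms $\one_i$ and $\inc_i$ that transform $v(\bar n)$ into the code of the assignment in which $n_i$ is replaced by $1$ and by $n_i+1$, respectively. Indeed, substituting $1$ or $x_i+1$ for $x_i$ turns a monomial into a sum of monomials of no larger degree, and $\omega^{m+1}=\omega^m\times\omega$.

\begin{lemma}\label{lem-formula}
For each formula $\varphi$ one can construct equations for two function variables $\Phi_0$ and $\Phi_1$ with the following property. For every $\bar n$, their values at $v(\bar n)$ form a test $\boldsymbol\Phi(v(\bar n))$, and this test succeeds if and only if $\varphi(\bar n)$ holds.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. For $p=q$, take $\langle a^{p(\bar n)}\rangle$ and $\langle a^{q(\bar n)}\rangle$. For $x_i<x_j$, take $\langle a^{\omega^{n_i}+\omega^{n_j}}\rangle$ and $\langle a^{\omega^{n_j}}\rangle$, and denote this test by $\boldsymbol\Lambda(v(\bar n))$. All four words are given by terms in $v(\bar n)$. Disjunction was treated above.

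Let $\boldsymbol\Psi$ be constructed for $\psi$, and let $v_m$ encode $\bar n$ with $n_i$ replaced by $m$. For $\forall x_i\,\psi$ and $e\in\{0,1\}$, put
\[\Phi_e(v)=\langle E_e(\one_iv)\rangle,\qquad E_e(v)=\Psi_e(v)+E_e(\inc_iv).\]
The value of $\Phi_e$ is $\langle\sum_{m\geq1}\Psi_e(v_m)\rangle$. Since $\omega$ has no nontrivial automorphism, Lemma~\ref{lem-brackets} shows that this test succeeds exactly when all the tests $\boldsymbol\Psi(v_m)$ do.

For $\exists x_i\leq x_j\,\psi$, we use two more parameters $\mathbf y=(y_0,y_1)$ and put
\begin{align*}
\Phi_e(v)&=\bigl\langle E_e\bigl(\one_iv,\ \boldsymbol\Psi(\one_iv)\bigr)\bigr\rangle,\\
E_e(v,\mathbf y)&=\bigl(\mathbf y\vee\boldsymbol\Lambda(v)\bigr)_e+E_e\bigl(\inc_iv,\ \mathbf y\vee\boldsymbol\Psi(\inc_iv)\bigr).
\end{align*}
The value of $\Phi_e$ is $\langle\sum_{m\geq1}(\mathbf U_m\vee\boldsymbol\Lambda(v_m))_e\rangle$, where $\mathbf U_1=\boldsymbol\Psi(v_1)$ and $\mathbf U_{m+1}=\mathbf U_m\vee\boldsymbol\Psi(v_{m+1})$. The test $\mathbf U_m$ succeeds exactly when $\psi$ holds for some value of $x_i$ that is at most $m$. The test $\boldsymbol\Lambda(v_m)$ succeeds exactly when $m<n_j$. So $\boldsymbol\Phi$ succeeds if and only if $\mathbf U_m$ succeeds for all $m\geq n_j$, that is, if and only if $\mathbf U_{n_j}$ succeeds.
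\end{proof}

\begin{theorem}\label{thm-undec}
The isomorphism problem of scattered algebraic orderings is undecidable. So is the isomorphism problem of the lexicographic orderings of scattered deterministic context-free languages.
\end{theorem}
\begin{proof}
It is undecidable whether a polynomial equation with integer coefficients has a solution in positive integers~\cite{Mat}. After moving the negative terms to the other side and naming all subterms, we get the same for finite systems of equations of the forms $x=1$, $x+y=z$ and $xy=z$. Over the positive integers, with fresh variables $s$ and $t$,
\begin{align*}
x\neq1&\iff\exists s\leq x\ (s+1=x),\\
x+y\neq z&\iff\exists s\leq z\ (x+y+s=z)\ \vee\ \exists s\leq x\ \exists t\leq y\ (s+t=z+1),\\
xy\neq z&\iff\exists s\leq z\ (xy+s=z)\ \vee\ \exists s\leq x\ \exists t\leq y\ (sy+t=z+y+1).
\end{align*}
For the last line, note that $(s-1)y+t$ takes exactly the values $1,\ldots,xy$. Thus the unsolvability of a system is expressed by one of our sentences, namely the universal closure of the disjunction of the negated equations. Applying Lemma~\ref{lem-formula} at $\bar n=(1,\ldots,1)$, we get equations for two bracket words that are isomorphic exactly when the system has no solution.

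Finally, replace the three constants by $\zeta+1+\zeta$, $\zeta+2+\zeta$ and $\zeta+3+\zeta$. The resulting unlabelled orderings are algebraic and scattered. Call two points equivalent if only finitely many points lie between them. The finite equivalence classes are exactly the middle summands, and their order and sizes determine the labelled ordering. So the replacement preserves both isomorphism and nonisomorphism.
\end{proof}

\section{Conclusion}

The Cantor normal form of a context-free ordinal is computable with no assumption on the grammar, and the complexity of comparing two such ordinals is now determined. For scattered orderings the Hausdorff rank remains computable, but isomorphism is undecidable even in the deterministic case.

Two questions are not settled here. The orderings in the proof of Theorem~\ref{thm-undec} have infinite rank, so the proof says nothing about isomorphism of scattered algebraic orderings of finite rank. Also, the lower bound of Theorem~\ref{thm-complexity} uses ambiguous grammars, and ordinals given by fixed point equations may be easier to compare.

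\end{document}
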